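\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A short proof of the bound on $5$-circuits\\ in $2$-factors of cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Candr\'akov\'a and Luko\v{t}ka: a $2$-edge-connected cubic graph on $n$ vertices, unless it is the Petersen graph, has a triangle-free $2$-factor in which at most $2(n-2)/15$ circuits have length $5$. The proof uses one weighted perfect matching and a count of neighbours. It needs no reductions and no induction. The same count gives the known bound $n/9$ for $3$-edge-connected graphs.
\end{abstract}

\section{Introduction}

By a theorem of Petersen \cite{petersen}, the edges of a bridgeless cubic graph can be split into a perfect matching and a $2$-factor. One often needs a $2$-factor with few short odd circuits, for instance to bound the oddness of a graph or to construct short cycle covers. Triangles can always be excluded, but $5$-circuits cannot: every $2$-factor of the Petersen graph consists of two of them. DeVos, Mkrtchyan, and Petrosyan \cite{DMP} showed that every other $2$-edge-connected cubic graph has a $2$-factor with a circuit of a different length.

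Luko\v{t}ka, M\'a\v{c}ajov\'a, Maz\'ak, and \v{S}koviera \cite{LMMS} used the perfect matching polytope to keep most $5$-circuits of a graph out of a $2$-factor. Building on their method, Candr\'akov\'a and Luko\v{t}ka \cite{CL} proved that a $2$-edge-connected cubic graph on $n$ vertices other than the Petersen graph has a triangle-free $2$-factor with at most $2(n-2)/15$ circuits of length $5$, and that this is tight infinitely often. Their proof first reduces circuits of lengths $2$, $3$, and $4$ and colourable subgraphs behind $2$- and $3$-edge-cuts. It then sets aside certain subgraphs derived from the Petersen graph, after showing that they are disjoint. Finally, it bounds the number of the remaining $5$-circuits by classifying the surroundings of a vertex that lies on four of them. Their later refinement \cite{CL2} follows the same plan with more involved reductions.

We prove the bound $2(n-2)/15$ directly. The choice of the $2$-factor by averaging comes from \cite{LMMS,CL,CL2}, and the exceptional role of the Petersen graph minus an edge is already present in \cite{CL}. The new step is to fix the $2$-factor first and to count only the $5$-circuits that contain two edges of the complementary matching. Such a circuit is determined by its fifth vertex, which we call its apex. Averaging gives at least five apexes for each $5$-circuit of the $2$-factor. On the other hand, a vertex outside these $5$-circuits is adjacent to at most two apexes. This observation replaces both the reductions and the classification.

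The only substantial result we use is Edmonds' description of the perfect matching polytope. The paper \cite{CL} also contains a separate bound on oddness and the bound $n/10$ for cyclically $4$-edge-connected graphs of girth $5$; we do not reprove these.

\section{Lemmas on pentagons and apexes}

Throughout, $G$ is a $2$-edge-connected cubic graph, possibly with parallel edges. The \emph{boundary} of a set of vertices consists of the edges with exactly one end in the set.

\begin{theorem}[Edmonds \cite{edmonds}]\label{edm}
A non-negative vector indexed by the edges of a graph is a convex combination of characteristic vectors of perfect matchings if and only if its entries sum to $1$ at every vertex and to at least $1$ on the boundary of every set of an odd number of vertices.
\end{theorem}

We call a $5$-circuit of $G$ a \emph{pentagon} if it contains every path of length $1$ or $2$ that has both ends on it. In other words, it has no chord, and no vertex outside it has two neighbours on it. Given a perfect matching $M$, let $a_i$ be the number of pentagons with exactly $i$ edges in $M$, where $i\in\{0,1,2\}$.

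The first lemma is the averaging argument of \cite{LMMS,CL} in the form that we need. The observations behind its first part are also known; see \cite{KKN,CL2,L}.

\begin{lemma}\label{choice}
The graph $G$ has a perfect matching $M$, with complementary $2$-factor $F$, such that
\begin{enumerate}
\item $F$ has no triangle and all its $5$-circuits are pentagons, so that their number is $a_0$;
\item $5a_0\le a_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary of an odd set of vertices has an odd number of edges, and hence at least three. By Theorem~\ref{edm}, the vector $(1/3,\dots,1/3)$ is a convex combination of perfect matchings with positive coefficients. If the boundary of an odd set has exactly three edges, then each of these matchings contains at least one of them, and the average is one. So each contains exactly one.

Let the weight of an edge be the number of pentagons that contain it. One of the matchings in the combination, say $M$, carries at least a third of the total weight. Thus
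$$
a_1+2a_2\ge \frac53\,(a_0+a_1+a_2),
$$
which gives $a_2\ge 5a_0+2a_1$.

A triangle of $F$, or a $5$-circuit of $F$ with a chord, would have exactly three boundary edges, all of them in $M$. We have seen that this is impossible. Finally, no vertex outside a circuit of $F$ has two neighbours on it, because $M$ is a matching.
\end{proof}

From now on we fix $M$ and $F$ as in Lemma~\ref{choice}. We write $x'$ for the \emph{partner} of a vertex $x$, that is, the vertex matched to $x$ by $M$.

If a pentagon has two edges in $M$, then exactly one of its vertices is incident with neither of them. We call this vertex an \emph{apex}. If an apex $x$ has neighbours $y$ and $z$ in $F$, then its pentagon is
$$
x\,y\,y'z'z, \qquad\text{and}\qquad y'z'\in F.
$$
Hence an apex determines its pentagon, and there are exactly $a_2$ apexes. Let $d(x)$ be the number of apexes adjacent to $x$. Each apex has three distinct neighbours, so
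\begin{equation}\label{sum}
\sum_{x\in V(G)} d(x)=3a_2.
\end{equation}

In the next two lemmas, $\dots,x_{-1},x_0,x_1,\dots$ are the consecutive vertices of a circuit of $F$, in either direction, with indices taken modulo its length.

\begin{lemma}\label{key}
If $x_0'$ is an apex and $x_0'x_2'\in F$, then the two neighbours of $x_0'$ in $F$ are $x_2'$ and $x_3'$.
\end{lemma}

\begin{proof}
Let $u$ be the neighbour of $x_0'$ in $F$ other than $x_2'$. The pentagon with apex $x_0'$ is $x_0'x_2'x_2u'u$, where $x_2u'\in F$. Hence $u'\in\{x_1,x_3\}$. If $u'=x_1$, then the path $x_0'x_0x_1$ has both ends on this pentagon, while its edge $x_0'x_0$ does not belong to the pentagon. This contradicts the definition, so $u'=x_3$.
\end{proof}

\begin{lemma}\label{two}
If $x_0$ does not lie on a $5$-circuit of $F$, then $d(x_0)\le 2$.
\end{lemma}

\begin{proof}
Suppose that $x_{-1}$, $x_1$, and $x_0'$ are three distinct apexes. Since $x_1$ and $x_{-1}$ are apexes, $x_0'x_2'$ and $x_0'x_{-2}'$ are edges of $F$. We apply Lemma~\ref{key} in both directions and obtain $\{x_2,x_3\}=\{x_{-2},x_{-3}\}$. If $x_2=x_{-2}$ and $x_3=x_{-3}$, then the length of the circuit divides both $4$ and $6$, contrary to $x_1\ne x_{-1}$. Therefore $x_2=x_{-3}$, and the circuit has length $5$.
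\end{proof}

\section{Bounding the number of $5$-circuits}

Let $P_1$ be the Petersen graph minus an edge. The Petersen graph has girth $5$ and twelve $5$-circuits, four through each edge. So $P_1$ has eight $5$-circuits, and its two vertices of degree $2$ are at distance $4$.

\begin{theorem}[Candr\'akov\'a and Luko\v{t}ka \cite{CL}]\label{main}
Every $2$-edge-connected cubic graph $G$ on $n$ vertices, except for the Petersen graph, has a triangle-free $2$-factor in which at most $2(n-2)/15$ circuits have length $5$.
\end{theorem}

\begin{proof}
We keep the notation of Section~2. For $S\subseteq V(G)$, let $I(S)$ be the sum of $d(x)$ over $x\in S$, increased by $3$ for each $5$-circuit of $F$ contained in $S$. By (\ref{sum}), we have $I(V(G))=3(a_0+a_2)$. We will partition $V(G)$, without splitting any $5$-circuit of $F$, into sets $S$ of two kinds:
\begin{itemize}
\item \emph{ordinary} sets, which satisfy $I(S)\le 2|S|$;
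\item \emph{special} sets, which induce a copy of $P_1$ and satisfy $I(S)\le 24$.
\end{itemize}

Let $C=v_0v_1v_2v_3v_4$ be a $5$-circuit of $F$ and let $w_i=v_i'$, with indices modulo $5$. The vertices $w_i$ are distinct and lie outside $C$. Let $H_C$ be the graph on these five vertices in which $w_i$ and $w_{i+2}$ are joined whenever they are adjacent in $G$; there are no other edges. All edges of $H_C$ belong to $F$. The graph $H_C$ is a subgraph of the $5$-circuit $w_0w_2w_4w_1w_3$, and it is a proper subgraph because $G$ is not the Petersen graph. So its components are paths. We have two restrictions on apexes.
\begin{itemize}
\item[(a)] If $v_i$ is an apex, then $w_{i-1}w_{i+1}$ is an edge of $H_C$.
\item[(b)] A vertex of degree $1$ in $H_C$ is not an apex.
\end{itemize}
Here (a) follows from the form of the pentagon of an apex. For (b), Lemma~\ref{key} shows that an apex $w_i$ adjacent to one of $w_{i+2}$ and $w_{i-2}$ is also adjacent to the other.

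Suppose that $H_C$ has $p$ edges and $q$ vertices of degree $1$. An apex on $C$ has two neighbours on $C$, and an apex $w_i$ has one. Hence (a) and (b) give
\begin{equation}\label{local}
I(V(C))\le 2p+(5-q)+3.
\end{equation}
We now place $C$ in a set $S_C$, according to the longest path in $H_C$.

\medskip
\noindent{\bf Part 1:} The longest path has at most two edges. Then $p=0$, or $p\le2$ and $q\ge2$, or $p=3$ and $q=4$. In each case (\ref{local}) gives $I(V(C))\le 10$, so $S_C=V(C)$ is ordinary.

\medskip
\noindent{\bf Part 2:} The longest path has four edges. Then $S_C=V(C)\cup V(H_C)$ induces $P_1$, and $I(V(C))\le14$ by (\ref{local}). The ends of the path are not adjacent, so the circuit of $F$ that contains it is not a $5$-circuit. By Lemma~\ref{two}, we have $I(S_C)\le 14+5\cdot2=24$, and $S_C$ is special.

\medskip
\noindent{\bf Part 3:} The longest path has three edges. We may assume that it is $w_2w_4w_1w_3$, so that $w_0$ is isolated in $H_C$. By (\ref{local}), we have $I(V(C))\le12$. Let $D$ be the circuit of $F$ that contains the path.

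Suppose first that $D$ is not a $5$-circuit. The vertices $v_1$ and $v_4$ are not apexes by (a), and $w_2$ and $w_3$ are not apexes by (b). Thus $d(w_1)\le1$ and $d(w_4)\le1$. The set $S_C=V(C)\cup\{w_1,w_4\}$ has seven vertices and satisfies $I(S_C)\le14$, so it is ordinary.

Suppose now that $D=w_2w_4w_1w_3u$ is a $5$-circuit. Then $u\ne w_0$, and $S_C=V(C)\cup V(D)$ induces $P_1$, the missing edge being $v_0u$. The graph $H_D$ consists of the path $v_1v_2v_3v_4$ and the isolated vertex $u'$. So $D$ falls under this same case, with $S_D=S_C$ and $I(V(D))\le 12$. Hence $I(S_C)\le24$, and $S_C$ is special.

\medskip
Apart from the pairs of $5$-circuits in the last case, we have added to $C$ only vertices that are matched to $C$ and lie on no $5$-circuit of $F$. Therefore any two of the sets $S_C$ are equal or disjoint. Each remaining vertex forms an ordinary set on its own, by Lemma~\ref{two}. This completes the partition.

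Let $t$ be the number of special sets, and let $m=n-10t$ be the number of vertices outside them. Note that $m$ is even. Summing over the partition, we get $3(a_0+a_2)\le 24t+2m$. Together with Lemma~\ref{choice}, this yields
\begin{equation}\label{global}
6a_0\le a_0+a_2\le 8t+\lfloor 2m/3\rfloor .
\end{equation}
It remains to extract the additive constant.

If $m\ge8$, then $5\lfloor 2m/3\rfloor\le 4m-7$. This is checked directly for $m=8$ and $m=10$, and it follows from $10m/3\le 4m-8$ for $m\ge12$. By (\ref{global}),
\begin{equation}\label{final}
30a_0\le 40t+4m-7=4n-7.
\end{equation}

If $m\in\{2,4,6\}$, we count all pentagons instead. A $5$-circuit that meets a special set lies inside it, since otherwise it would use both boundary edges and at least four edges within the set. The $m$ other vertices contain no pentagon if $m\le4$. They contain at most one if $m=6$, because a second pentagon would provide a chord of the first or an outside vertex with two neighbours on it. Hence $6a_0\le a_0+a_2\le 8t$ for $m\le4$, and $6a_0\le 8t+1$ for $m=6$. So (\ref{final}) holds again.

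As $30a_0$ and $4n$ are even, (\ref{final}) implies $30a_0\le4n-8$, that is, $a_0\le 2(n-2)/15$. Thus $F$ is the required $2$-factor whenever $m>0$.

Finally, if $m=0$, then $G$ consists of $t\ge2$ copies of $P_1$ joined in a ring. As seen in Part~2, the vertices of $P_1$ can be covered by a $5$-circuit and a disjoint path between its two vertices of degree $2$. We take such a circuit and path in every copy, together with all edges between the copies. The resulting $2$-factor has one circuit of length $5t\ge10$ and $t$ circuits of length $5$, and $t\le 2(10t-2)/15$.
\end{proof}

The graphs shown in \cite{CL} to attain the bound consist of two vertices joined by three chains of $k$ copies of $P_1$ each. In our proof they correspond to $t=3k$ and $m=2$.

A special set has only two boundary edges. So $t=0$ when $G$ is $3$-edge-connected, and (\ref{global}) becomes $6a_0\le 2n/3$. This gives the following result, which was conjectured in the arXiv version of \cite{CL} and first proved in \cite{CL2}.

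\begin{corollary}
Every $3$-edge-connected cubic graph on $n$ vertices, except for the Petersen graph, has a triangle-free $2$-factor in which at most $n/9$ circuits have length $5$.
\end{corollary}

\end{document}
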